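\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The instability exponent of complex Gaussian phase retrieval\\ and the number of ambiguities at the threshold}
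\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global stability of complex Gaussian phase retrieval near its injectivity threshold, up to a polynomial factor in the dimension. Let $A\in\C^{N\times m}$ have independent standard complex Gaussian entries, with $N=4m-5+k$. Let $L_A$ be the optimal lower Lipschitz constant of $x\mapsto|Ax|$ modulo global phase. Uniformly in $1\le k\le m$, we prove that with high probability
\[
 L_A=m^{O(1)}\Bigl(\frac2\pi\Bigr)^{4m/k}.
\]
Thus $4m-4$ random measurements, which almost surely determine every signal, have condition number $m^{O(1)}(\pi/2)^{4m}$. Polynomial conditioning begins when the surplus reaches order $m/\log m$.

For $N=4m-5$ we show that the number of ambiguities, that is, of lines of rank-two Hermitian matrices annihilated by all the measurements, is $m^{O(1)}(\pi/2)^{4m}$. Both laws come with exponential deviation bounds. In particular, the injectivity probability in Vinzant's conjecture is at most $Ce^{-cm}$, which improves the bound $O(1/m)$ of Li.
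\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $A\in\C^{N\times m}$ have rows $a_1^*,\dots,a_N^*$, and write $|Ax|$ for the vector of moduli $|a_i^*x|$. Define
\begin{equation}\label{eq:def-L}
 L_A:=\inf_{d(x,y)>0}\frac{\bigl\||Ax|-|Ay|\bigr\|}{d(x,y)},
 \qquad
 d(x,y):=\min_{|\zeta|=1}\|x-\zeta y\|.
\end{equation}
The optimal upper Lipschitz constant of $x\mapsto|Ax|$ is the operator norm $\|A\|$. The condition number of the phase retrieval problem is therefore $\kappa(A):=\|A\|/L_A$.

Conca, Edidin, Hering and Vinzant \cite{CEHV} proved that $N\ge4m-4$ generic measurements determine every signal up to phase, as conjectured by Bandeira, Cahill, Mixon and Nelson \cite{BCMN}. Their argument is algebraic and gives no information on the size of $L_A$.

Over the reals, where the threshold is $2m-1$, the size of $L_A$ for random measurements is now known. Prompted by a conjecture of Balan and Wang \cite{BW}, Bandeira asked for it in the Gaussian case \cite[Open Problem~21]{Rand}. Shmalo \cite{Shmalo} found the value $4^{-m+o(m)}$, and H\"aggblom \cite{Hagg} located it more precisely. For bounded-density subgaussian entries see Yang, Wen and Shmalo \cite{YWS}. Wen, H\"aggblom and Yang \cite{WHY} obtained $4^{-(1+o(1))m/k}$ for $2m-2+k$ such measurements whenever $k\log m=o(m)$.

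All these works rest on a formula that expresses the real constant through the finitely many partitions of the rows. Over $\C$ the unknown relative phases vary continuously, and no such formula is available. As Shmalo points out, his law for complex square submatrices does not concern the complex phase retrieval threshold. We solve the complex form of the Gaussian problem. The rate is governed by
\begin{equation}\label{eq:def-h}
 h:=4\log\frac\pi2=1.806\ldots
\end{equation}

\subsection{Main theorems}

Throughout, the entries of $A$ are independent standard complex Gaussian variables, so $\Ee|A_{ij}|^2=1$, and
\[
 N=4m-5+k,\qquad 0\le k\le m.
\]

\begin{theorem}[Fixed-surplus law]\label{thm:fixed}
Fix an integer $r\ge0$, and let $A_m$ be an $(4m-4+r)\times m$ standard complex Gaussian matrix. Then
\[
 \frac1m\log L_{A_m}\xrightarrow{\Pp}-\frac{h}{r+1}.
\]
\end{theorem}

This follows from an estimate that is uniform in the surplus.

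\begin{theorem}[General-surplus law]\label{thm:general}
There are absolute constants $C,c>0$ such that, for all sufficiently large $m$, all $1\le k\le m$ and all $0\le u\le m$,
\begin{equation}\label{eq:general}
 \Pp\bigl\{|k\log L_A+hm|>Ck\log m+u\bigr\}\le Ce^{-cu}.
\end{equation}
\end{theorem}

If $u$ is a large multiple of $\log m$, the right side is summable. Hence $\log\kappa(A)=hm/k+O(\log m)$ almost surely along any sequence of such matrices; see Corollary~\ref{cor:as}.

Here is a heuristic for the constant. Two orthonormal signals give the same measurement against $a$ exactly when the coordinates $(g_1,g_2)$ of $a$ in their plane lie on the cone $|g_1|=|g_2|$. A Kac--Rice calculation assigns to each row the Gaussian surface area of this cone divided by that of a real hyperplane. In $\R^2$ the cone is a pair of lines and the ratio is $2$, so about $2m$ rows give $4^m$. In $\C^2$ it is the cone over the Clifford torus and the ratio is $2\pi^2/(4\pi)=\pi/2$. One therefore expects $4m-5$ rows to leave about $e^{hm}$ ambiguous pairs. Each of these satisfies $k$ further equations to accuracy $t$ with probability about $t^k$, which suggests $t^k\approx e^{-hm}$.

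\begin{remark}[Scope]
Gaussianity is used in both directions, and we make no claim of universality. The theorems concern random matrices and do not address the deterministic conjecture of \cite{BW}. We have not optimized the powers of $m$.
\end{remark}

\subsection{Application to Vinzant's conjecture}

An \emph{ambiguity} of $A$ is a real line spanned by a nonzero Hermitian matrix $H$ of rank at most two with $a_i^*Ha_i=0$ for all $i$. Let $\cN(A)$ be the number of ambiguities. The map $x\mapsto|Ax|$ is injective modulo phase if and only if $\cN(A)=0$ \cite[Lemma~9]{BCMN}.

After finding an injective system of $11$ vectors in $\C^4$ \cite{Vinzant}, Vinzant conjectured that the probability $p_m$ of injectivity for $4m-5$ Gaussian measurements is less than one and tends to zero; see \cite[Conjecture~19]{Rand}. Li \cite{Li} proved the conjecture, with $p_m=O(1/m)$. Our method counts the ambiguities and gives an exponential bound.

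\begin{theorem}[Number of ambiguities]\label{thm:count}
Let $N=4m-5$. There are absolute constants $C,c>0$ such that, for all sufficiently large $m$ and all $0\le u\le m$,
\begin{equation}\label{eq:count}
 \Pp\bigl\{|\log\cN(A)-hm|>C\log m+u\bigr\}\le Ce^{-cu},
\end{equation}
where $\log0=-\infty$. In particular, $p_m\le Ce^{-cm}$.
\end{theorem}

\subsection{Comparison with earlier arguments}

The plan of the upper estimate is taken from \cite{WHY}. One starts with an exponentially rich family of candidates and imposes the small-ball constraints one row at a time. Along the way one follows two quantities: how much of the family survives, and how many strongly correlated pairs survive. The second quantity makes a one-row second-moment argument possible at the next stage. The complex problem requires the following changes.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item There is no deterministic supply of exact solutions. We filter a continuous weighted family through all $N$ rows.

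\item The weights are likelihoods of a planted cone, as in Li \cite{Li}. The decomposition of the cone into complex lines, and the evaluation of the pair correlation by conditioning and circle integrals, are also found in \cite{Li}. Li proves an inequality of type \eqref{eq:ker-global} for a different radial weight. We use Gaussian surface measure and obtain the sharp constant $2/\pi$ near the diagonal.

\item In \cite{WHY} the success probability of a stage is amplified by choosing one row from a reserved group. Here every row must be satisfied, so we prove a lower-tail bound for a single row, uniformly in the thickness of the constraint (Lemma~\ref{lem:tail}). Lower-tail bounds for adding one constraint go back to Talagrand's work on the perceptron \cite{Tal}; see also \cite{NS}, and \cite{PX} for a row-by-row analysis of the symmetric perceptron.
\end{enumerate}

\section{Preliminaries}

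\subsection{Notation}

The letters $c,C$ stand for positive absolute constants whose values may differ between occurrences, and $m$ is always sufficiently large. Norms are Euclidean for vectors and operator norms for matrices, unless marked $\HS$. The unit ball of $\R^n$ has volume $v_n$.

By the Bai--Yin limits for extreme singular values \cite{BY} and Gaussian concentration, the event
\begin{equation}\label{eq:Omega}
 \Omega_0:=\{\tfrac12\sqrt m\,\|x\|\le\|Ax\|\le4\sqrt m\,\|x\|\ \text{ for all }x\}
\end{equation}
has probability at least $1-Ce^{-cm}$, uniformly in $0\le k\le m$.

\subsection{Reduction to orthogonal pairs}

The following reduction is known \cite{AAFG}. We include a short proof.

\begin{lemma}[Orthogonal pairs]\label{lem:orth}
$L_A$ is the minimum of $\||Ax|-|Ay|\|$ over all $x\perp y$ with $\|x\|^2+\|y\|^2=1$.
\end{lemma}

\begin{proof}
Such pairs have $d(x,y)=1$. Conversely, take any pair with $d(x,y)=1$ and rotate $y$ so that $y^*x\ge0$. Put $v=x+y$ and $w=x-y$. Then $\|w\|=1\le\|v\|$, and $w^*v$ is real.

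For $0<s\le1$ consider the pair $\frac12(sv\pm w)$. With $p=a_i^*v$ and $q=a_i^*w$ not both zero, its $i$th measurements differ by
\[
 \frac{2|\re p\bar q|}{|p+q/s|+|p-q/s|}.
\]
The denominator is an even convex function of $1/s$, so the difference is nondecreasing in $s$. At $s=1$ the pair is $(x,y)$. At $s=1/\|v\|$ it is orthogonal, and its squared norms sum to one.
\end{proof}

\subsection{Near misses of semialgebraic sets}

Two results from real algebraic geometry are needed, only for Theorem~\ref{thm:count}.

The first is effective quantifier elimination \cite[Chapter~14]{BPR}. Suppose that a subset of $\R^n$ is defined by a formula with $n'$ existentially quantified variables and $s$ polynomials of degree at most $d$, where $d\ge2$. Then it is a Boolean combination of sign conditions on at most $(sd)^{Cnn'}$ polynomials of degree at most $d^{Cn'}$.

The second is the tube estimate of Basu and Lerario \cite{BL}. A uniform point of a ball of radius $R$ in $\R^n$ lies within distance $t$ of the zero set of a given nonzero polynomial of degree at most $D$ with probability at most $CnDt/R$.

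\begin{lemma}[Near misses are rare]\label{lem:near-miss}
Let $\mathcal W\subset\C^{N\times m}$ be defined by an existential formula with at most $10m$ quantified real variables and at most $10m$ polynomials of degree at most five. Then, for $t>0$,
\[
 \Pp\{A\notin\mathcal W,\ \|A-A'\|_\HS\le t\text{ for some }A'\in\mathcal W\}\le e^{m^4}t.
\]
\end{lemma}

\begin{proof}
Here $n=2Nm\le10m^2$. Multiply the nonzero polynomials in a quantifier-free description of $\mathcal W$. The product has degree at most $\exp(Cm^3\log m)$, and it vanishes somewhere on every segment from $\mathcal W$ to its complement. The law of $A$ is a mixture of uniform laws on centered balls whose radius is distributed as $\chi_{n+2}/\sqrt2$. The reciprocal of this radius has bounded mean, so the tube estimate gives the claim.
\end{proof}

\section{The lower estimate}

The lower estimate is a first-moment bound of Kac--Rice type. The equations may be overdetermined, so we replace the count of zeros by a volume weighted with a regularized Jacobian.

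Let $n=4m$ and write $z=(x,y)\in\C^{2m}=\R^n$. Put $q_i(z):=|a_i^*x|^2-|a_i^*y|^2$. For fixed $j,l\in\{1,\dots,m\}$, define $F:\R^n\to\R^{n+k}$ by
\[
 F(z):=\bigl(q_1(z),\dots,q_N(z),\ \|z\|^2-1,\ \re y^*x,\ \im y^*x,\ \im x_j,\ \im y_l\bigr).
\]
Set $H(z):=DF(z)^TDF(z)+m^{-4}I$ and
\[
 I_{jl}(s):=\int_{\{|x_j|,|y_l|\ge1/m\}}\1\{\|F(z)\|\le(1+2/m)s\}\sqrt{\det H(z)}\,dz .
\]
On $\Omega_0$ the map $DF$ is $m^2$-Lipschitz. If $\|z-z'\|\le m^{-5}$, it follows that $H(z)\preceq(1+1/m)^2H(z')$, and hence
\begin{equation}\label{eq:H-stable}
 \sqrt{\det H(z)}\le e^4\sqrt{\det H(z')}.
\end{equation}

\begin{lemma}[Volume near an approximate zero]\label{lem:volume}
Assume $\Omega_0$ and $0<s\le m^{-8}$. Suppose that $z_0$ satisfies $|x_j|,|y_l|\ge2/m$ and $\|F(z_0)\|\le s/m$. Then the ball of radius $m^2s$ about $z_0$ contributes at least $e^{-4}v_ns^n$ to $I_{jl}(s)$.
\end{lemma}

\begin{proof}
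If $w^TH(z_0)w\le s^2$, then $\|w\|\le m^2s$ and
\[
 \|F(z_0+w)\|\le s/m+s+m^6s^2\le(1+2/m)s.
\]
These $w$ form an ellipsoid of volume $v_ns^n/\sqrt{\det H(z_0)}$. Now apply \eqref{eq:H-stable}.
\end{proof}

\begin{lemma}[Determinant estimate]\label{lem:det}
Let $d\le N$, and let $b_1,\dots,b_N\in\R^d$ be independent with $\Ee b_ib_i^T\preceq w_iI$ and $w_i\ge m^{-2}$. Then
\[
 \Ee\det\Bigl(m^{-4}I+\sum_ib_ib_i^T\Bigr)\le e\,d!\,(Nm^2)^{N-d}\prod_iw_i.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the determinant is the sum over $|S|\le d$ of $m^{-4(d-|S|)}$ times the Gram determinant of $(b_i)_{i\in S}$. Let $|S|=d-p$. A Gram determinant is the product of the squared distances from each vector to the span of the preceding ones. Its mean is therefore at most
\[
 \frac{d!}{p!}\prod_{i\in S}w_i\le\frac{d!}{p!}\,m^{2(N-d+p)}\prod_{i=1}^Nw_i.
\]
There are at most $N^{N-d+p}$ such sets $S$, and $\sum_p(N/m^2)^p/p!\le e$.
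\end{proof}

\begin{lemma}[First moment]\label{lem:first}
For $0<s\le m^{-8}$,
\[
 \Ee[\1_{\Omega_0}I_{jl}(s)]\le m^{C(k+1)}e^{hm}v_ns^{n+k}.
\]
\end{lemma}

\begin{proof}
The integrand vanishes outside the deterministic set $\mathcal D$ on which $|x_j|,|y_l|\ge1/m$ and the last five coordinates of $F$ have modulus at most $2s$. We claim that
\begin{equation}\label{eq:vol-D}
 \operatorname{vol}\mathcal D\le m^Cv_ns^5.
\end{equation}
The shell $|\|z\|^2-1|\le2s$ has volume at most $Cmsv_n$. Take $z$ uniform in it. Given $\|x\|,\|y\|\ge1/m$, the directions of $x$ and $y$ are independent and uniform, so $|y^*x|\le3s$ with probability at most $9m^5s^2$. Multiplying $x$ and $y$ by independent phases preserves these conditions, and shows that the two remaining conditions cost a factor $(Cms)^2$. This proves \eqref{eq:vol-D}.

Fix $z\in\mathcal D$. There is an orthogonal pair $z'=(x',y')$ within distance $Cs$ of $z$ such that $x'x'^*-y'y'^*=xx^*-yy^*$. Indeed, if $y^*x\ge0$, take
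\[
 x'=x\cosh\tau-y\sinh\tau,\qquad y'=y\cosh\tau-x\sinh\tau,\qquad \tanh2\tau=2y^*x/\|z\|^2.
\]
In general, rotate $y$ first and rotate $y'$ back afterwards. Thus $q_i(z)=q_i(z')$.

Let $P$ project onto the orthogonal complement of the complex span of $x',y'$. The gradient of $q_i$ at $z'$, restricted to the range of $P\oplus P$, is
\[
 b_i=2\bigl((a_i^*x')Pa_i,\,-(a_i^*y')Pa_i\bigr)\in\R^{n-8}.
\]
On $\Omega_0$ the eigenvalues of $H(z')$ lie in $[m^{-4},m^C]$. Deleting the last five rows of $DF(z')$ and restricting to a subspace of codimension eight therefore changes the determinant by a factor at most $m^C$. With \eqref{eq:H-stable}, this gives
\begin{equation}\label{eq:H-b}
 \1_{\Omega_0}\det H(z)\le m^C\det\Bigl(m^{-4}I+\sum_ib_ib_i^T\Bigr).
\end{equation}

The variables $E_i=|a_i^*x'|^2$ and $E_i'=|a_i^*y'|^2$ are independent exponentials with means $\|x'\|^2$ and $\|y'\|^2$. Their difference $q_i$ has density at most $\|z'\|^{-2}=1+O(s)$. Their minimum is independent of $q_i$ and is exponential with mean $\|x'\|^2\|y'\|^2/\|z'\|^2\le\frac14+O(s)$.

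Given $E_i$ and $E_i'$, the phases of $a_i^*x'$ and $a_i^*y'$ are uniform, and they are independent of each other and of $Pa_i$. The conditional second-moment matrix of $b_i$ is thus $2E_iI\oplus2E_i'I$. It is at most $w_iI$, where $w_i:=2\max(E_i,E_i')+m^{-2}$. When $|q_i|\le2s$,
\[
 \Ee[\sqrt{w_i}\mid q_i]\le\Ee\sqrt{2\min(E_i,E_i')}+2\sqrt s+\frac1m\le\sqrt{\frac\pi8}\Bigl(1+\frac Cm\Bigr).
\]
Apply Jensen's inequality and Lemma~\ref{lem:det} to \eqref{eq:H-b}, conditionally on all $E_i,E_i'$. Then integrate $(q_i)_{i\le N}$ over the ball of radius $(1+2/m)s$, and $z$ over $\mathcal D$. This yields
\[
 \Ee[\1_{\Omega_0}I_{jl}(s)]\le m^{C(k+1)}\,v_ns^5\cdot v_Ns^N\sqrt{n!}\,(\pi/8)^{2m}.
\]
Finally, $v_N\le m^Cv_n$ and
\[
 v_n\sqrt{n!}=\pi^{2m}\binom{4m}{2m}^{1/2}\le(2\pi)^{2m}.
\]
Since $(2\pi)^{2m}(\pi/8)^{2m}=e^{hm}$ and $N+5=n+k$, the lemma follows.
\end{proof}

\begin{proposition}[Lower estimate]\label{prop:lower}
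If $1\le k\le m$, then for every $t>0$,
\begin{equation}\label{eq:lower}
 \Pp(\{L_A\le t\}\cap\Omega_0)\le e^{hm}(m^Ct)^k.
\end{equation}
If $k=0$, then $\Ee[\1_{\Omega_0}\cN(A)]\le m^Ce^{hm}$.
\end{proposition}

\begin{proof}
We may assume $t\le m^{-10}$. Suppose that $\Omega_0$ holds and $L_A\le t$, and let $z_0=(x,y)$ be a minimizing pair from Lemma~\ref{lem:orth}. Since $|\|Ax\|-\|Ay\||\le t$, both $x$ and $y$ have norm at least $1/12$. Hence $|x_j|,|y_l|\ge2/m$ for some $j,l$, and we rotate $x$ and $y$ to make these entries real. Then $\|F(z_0)\|\le2\|A\|t\le mt$. With $s=m^2t$, Lemma~\ref{lem:volume} gives $\sum_{j,l}I_{jl}(s)\ge e^{-4}v_ns^n$. Markov's inequality and Lemma~\ref{lem:first} prove \eqref{eq:lower}.

Let $k=0$. On $\Omega_0$ no nonzero semidefinite matrix is annihilated by the measurements. Every ambiguity is therefore spanned by $xx^*-yy^*$ for a normalized orthogonal pair with $|Ax|=|Ay|$. As above, this gives a zero of one of the maps $F$, and different ambiguities give different points. For any finite collection of these points, the balls in Lemma~\ref{lem:volume} are disjoint once $s$ is small. Thus, on $\Omega_0$,
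\[
 \cN(A)\le e^4\liminf_{s\downarrow0}\ (v_ns^n)^{-1}\sum_{j,l}I_{jl}(s).
\]
Fatou's lemma and Lemma~\ref{lem:first} finish the proof.
\end{proof}

\section{The upper estimate}

We must now produce two separated signals whose measurements agree to exponentially high accuracy. The first moment suggests that such signals exist. It does not show that they exist with high probability, because all candidate pairs are tested against the same rows.

\subsection{Proof map for the upper estimate}

A \emph{candidate} is a pair $X=(U,\phi)$, where $U=(U_1,U_2)\in\C^{m\times2}$ has orthonormal columns and $|\phi|\le1/m$. It represents the signals $\alpha U_1$ and $\beta U_2$, with
\[
 \alpha:=\sqrt{(1+\phi)/2},\qquad\beta:=\sqrt{(1-\phi)/2}.
\]
Let $\mu$ be the law under which $U$ is Haar distributed and $\phi$ is independent and uniform.

A row $a$ fails to distinguish the two signals exactly when $g=U^*a$ lies on the cone $\alpha|g_1|=\beta|g_2|$. The vectors
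\[
 e_\theta:=(\alpha,-\beta e^{i\theta}),\qquad e_\theta^\perp:=(\beta,\alpha e^{i\theta})
\]
form an orthonormal basis of $\C^2$, and the cone is the union of the lines $\C e_\theta^\perp$. Let $\theta$ be a uniform angle. Independently, let $\zeta\in\C$ have density $2|\zeta|/\sqrt\pi$ with respect to the standard complex Gaussian law. Put $W:=\zeta e_\theta^\perp$.

Fix a thickness $0<\eps\le1/2$, and let $\xi$ be an independent standard Gaussian vector in $\C^2$. Let $\ell_\phi$ be the density, with respect to the standard Gaussian law, of
\begin{equation}\label{eq:planted}
 \sqrt{1-\eps^2}\,W+\eps\xi .
\end{equation}
Explicitly,
\[
 \ell_\phi(g)=\frac{2}{\sqrt\pi\,\eps^2}\,\Ee_{\theta,\xi}\Bigl[e^{-(\eps^{-2}-1)|e_\theta^*g|^2}\,\bigl|\sqrt{1-\eps^2}\,(e_\theta^\perp)^*g+\eps\xi_1\bigr|\Bigr].
\]
This function is even, positive and continuous, and has at most linear growth. Put $\ell_X(a):=\ell_\phi(U^*a)$. After $j$ rows, the weight of $X$ and the total weight are
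\begin{equation}\label{eq:weights}
 \mathsf w_j(X):=\prod_{i\le j}\ell_X(a_i),\qquad Z_j:=\int\mathsf w_j\,d\mu .
\end{equation}

Candidates with residual much larger than $\eps$ carry negligible weight, so it is enough to bound $Z_N$ from below. The rest of this section estimates the expected weight of correlated pairs of candidates. That weight is small as long as $\eps^k$ is somewhat larger than $e^{-hm}$. Section~\ref{sec:sequential} then exposes the rows one by one.

\subsection{Correlation of two candidates}

For a $2\times2$ matrix $\Gamma$ with $\|\Gamma\|<1$, let $(g,g')$ be a jointly circular Gaussian pair of standard vectors in $\C^2$ with $\Ee gg'^*=\Gamma$. Let $M_\Gamma$ be the density of this pair with respect to the product of its marginals. For independent $W,W'$ with parameters $\phi,\phi'$, define
\[
 \cK(\Gamma):=\Ee M_\Gamma(W,W'),\qquad\Delta:=\det(I-\Gamma^*\Gamma)^{1/4}.
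\]
We have $\ell_\phi(g)=\Ee M_{\sqrt{1-\eps^2}I}(W,g)$, and composing these Gaussian kernels multiplies their cross-covariances. For two candidates with overlap $B:=U^*U'$ and a standard Gaussian row $a$, it follows that
\begin{equation}\label{eq:K}
 K(X,X'):=\Ee\,\ell_X(a)\ell_{X'}(a)=\cK(\Gamma),\qquad\Gamma=(1-\eps^2)B.
\end{equation}

We also need a distance between the two cones. Write $e=e_\theta$, and let $e'$ be the corresponding vector for $(\phi',\theta')$. Put
\[
 w:=\Gamma e',\qquad s^2:=1-\|w\|^2,\qquad\psi:=\beta^2|w_1|^2-\alpha^2|w_2|^2,\qquad\delta^2:=\max_{\theta'}(s^2+\psi^2).
\]

\begin{lemma}[Two-cone estimates]\label{lem:kernel}
For $\|\Gamma\|<1$ and $|\phi|,|\phi'|\le1/m$,
\begin{align}
 \Delta\,\cK(\Gamma)&\le(1+C/m)\,\frac2\pi\,(1+\Delta),\label{eq:ker-sharp}\\
 \Delta\,\cK(\Gamma)&\le(1+C/m)\,e^{-c\|\Gamma\|^2},\label{eq:ker-global}\\
 \Delta\,\cK(\Gamma)&\le C(\Delta/\delta)^{1/8}.\label{eq:ker-off}
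\end{align}
\end{lemma}

\begin{proof}
\emph{A formula for $\cK$.} Fix $\theta,\theta'$, and put $R:=1-|e^*\Gamma e'|^2$ and $s'^2:=1-\|\Gamma^*e\|^2$. The density of $(e^*g,e'^*g')$ at the origin is $1/R$ times that of an independent pair. Condition these two coordinates to vanish. The remaining coordinates of $g$ and $g'$ are then centered circular Gaussians with variances $s^2/R\le1$ and $s'^2/R\le1$, and with some correlation coefficient $\chi$. The covariance matrix of $(g,g')$ has determinant $\Delta^4$, so the Schur complement formula gives
\begin{equation}\label{eq:Schur}
 \Delta^4=\frac{s^2s'^2}{R}(1-|\chi|^2).
\end{equation}
For standard complex Gaussians $Y,Y'$ with correlation $\chi$, the Laguerre expansion of the square root gives the classical identity
\[
 \frac4\pi\,\Ee|Y||Y'|=\Psi(|\chi|^2),\qquad\Psi(t):=\sum_{j\ge0}\binom{1/2}{j}^2t^j .
\]
Integrating over $\zeta$ and $\zeta'$, we obtain
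\begin{equation}\label{eq:K-formula}
 \cK(\Gamma)=\Ee_{\theta,\theta'}\Bigl[\frac{ss'}{R^2}\Psi(|\chi|^2)\Bigr].
\end{equation}
We have $\Psi\le\Psi(1)=4/\pi$. We also have $\Psi(t)\le(1-t)^{-1/4}$: for $j\ge1$, the $j$th coefficient is at most $1/(4j^2)$ on the left and at least $1/(4j)$ on the right.

\emph{Circle averages.} For fixed $\theta'$, the function $R$ is a sinusoid in $\theta$ with extreme values
\[
 R_-=s^2+(\beta|w_1|-\alpha|w_2|)^2\ge s^2+\psi^2,\qquad
 R_+=1-(\alpha|w_1|-\beta|w_2|)^2\ge\tfrac14 .
\]
Their sum $\Sigma$ is within $1/m$ of $1+s^2$. Since $R_\pm\ge s^2$, their product satisfies $\Pi\ge s^2(\Sigma-s^2)\ge(1-1/m)s^2$. The elementary integrals
\[
 \Ee_\theta R^{-1}=\Pi^{-1/2},\qquad
 \Ee_\theta R^{-2}=\frac{\Sigma}{2\Pi^{3/2}},\qquad
 \Ee_\theta R^{-3}=\frac{3\Sigma^2-4\Pi}{8\Pi^{5/2}}
\]
therefore give
\begin{equation}\label{eq:circle}
\begin{gathered}
 \Ee_\theta\frac1R\le\frac2{\sqrt{s^2+\psi^2}},\qquad
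 \Ee_\theta\frac{s^2}{R^2}\le\Bigl(1+\frac Cm\Bigr)\frac{1+s^2}{2s},\\
 \Ee_\theta\frac{s^4}{R^3}\le\Bigl(1+\frac Cm\Bigr)\frac{3+2s^2+3s^4}{8s}.
\end{gathered}
\end{equation}
Next, $s^2=e'^*Se'$ with $S=I-\Gamma^*\Gamma$. This is a sinusoid in $\theta'$, and the product of its extreme values is
\[
 (\alpha'^2S_{11}+\beta'^2S_{22})^2-4\alpha'^2\beta'^2|S_{12}|^2\ge(1-\phi'^2)\det S .
\]
Let $s_1^2\le s_2^2$ be the eigenvalues of $S$, so that $\Delta^2=s_1s_2$. We obtain
\begin{equation}\label{eq:s-avg}
 \Ee_{\theta'}s^{-2}\le\frac{1+C/m}{\Delta^2},\quad
 \Ee_{\theta'}s^2\le\Bigl(1+\frac1m\Bigr)\frac{s_1^2+s_2^2}2,\quad
 \Ee_{\theta'}(1-s^2)\ge\frac{\|\Gamma\|^2}4 .
\end{equation}
The last two bounds in \eqref{eq:circle}, and those in \eqref{eq:s-avg}, also hold for $s'$ with the angles interchanged.

\emph{Proof of \eqref{eq:ker-sharp}.} Insert $\Psi\le4/\pi$ and $ss'\le(s^2+s'^2)/2$ into \eqref{eq:K-formula}. By \eqref{eq:circle}, \eqref{eq:s-avg} and Cauchy--Schwarz,
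\begin{equation}\label{eq:sharp2}
 \Delta\,\cK(\Gamma)\le\Bigl(1+\frac Cm\Bigr)\frac2\pi\Bigl(1+\Delta\sqrt{(s_1^2+s_2^2)/2}\Bigr).
\end{equation}
This implies \eqref{eq:ker-sharp}.

\emph{Proof of \eqref{eq:ker-global}.} If $s_1\le1/2$, the last factor in \eqref{eq:sharp2} is at most $1+\sqrt5/4<1.56<\pi/2$, which suffices. Suppose that $s_1>1/2$, so that $s,s'\in[1/2,1]$. By $\Psi(t)\le(1-t)^{-1/4}$, \eqref{eq:Schur} and Jensen's inequality,
\[
 \Delta\,\cK(\Gamma)\le\Ee\Bigl[\Bigl(\frac{s^2s'^2}{R^3}\Bigr)^{3/4}\Bigr]\le\Bigl(\Ee\,\frac{s^4+s'^4}{2R^3}\Bigr)^{3/4}.
\]
On $[1/2,1]$ we have $3s^3+3s^2+5s-3\ge5/8$, and so
\[
 \frac{3+2s^2+3s^4}{8s}=1-\frac{(1-s)(3s^3+3s^2+5s-3)}{8s}\le1-\frac{1-s^2}{32}.
\]
The last bounds in \eqref{eq:circle} and \eqref{eq:s-avg} now give \eqref{eq:ker-global}.

\emph{Proof of \eqref{eq:ker-off}.} The function $P=s^2+\psi^2$ is a trigonometric polynomial in $\theta'$ of degree at most two, with maximum $\delta^2$. Remez's inequality gives $\Pp_{\theta'}\{P\le t\delta^2\}\le Ct^{1/4}$, so $\Ee P^{-1/9}\le C\delta^{-2/9}$. Use $ss'\le R$ in \eqref{eq:K-formula}, then \eqref{eq:circle}, H\"older's inequality and \eqref{eq:s-avg}:
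\[
 \cK(\Gamma)\le C\,\Ee\bigl[s^{-7/8}P^{-1/16}\bigr]\le C(\Ee s^{-2})^{7/16}(\Ee P^{-1/9})^{9/16}\le C\Delta^{-7/8}\delta^{-1/8}.\qedhere
\]
\end{proof}

\subsection{Few strongly correlated pairs}

For a pair of candidates, $\Delta$ and $\delta$ now refer to $\Gamma=(1-\eps^2)B$. Both are at least $\eps$. Define
\[
 D_\eps:=\iint_{\{\Delta\le1/m\}}K^N\,d\mu\,d\mu .
\]
This is the expected final weight of the pairs near the diagonal.

\begin{lemma}[Weight of correlated pairs]\label{lem:pairs}
There are absolute constants $c_0,c_1>0$ such that, if $0\le k\le c_0m/\log m$, then
\begin{equation}\label{eq:diag}
 D_\eps\le m^Ce^{-hm}\eps^{-k}\log(1/\eps),
\end{equation}
and, for every $0<\eta<1$,
\begin{equation}\label{eq:pairs}
 \iint_{\{\|B\|>\eta\}}(1+K^N)\,d\mu\,d\mu\le m^Ce^{-c_1m\eta^2}+D_\eps .
\end{equation}
\end{lemma}

\begin{proof}
The overlap $B$ is distributed as a $2\times2$ corner of a Haar unitary matrix. Its Lebesgue density on $\{\|B\|<1\}$ is
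\[
 \pi^{-4}(m-1)(m-2)^2(m-3)\det(I-B^*B)^{m-4};
\]
a proof can be found in \cite[Section~3]{Li}. This is at most $m^4\Delta^{4m-16}$. Let $\lambda$ be the law under which $B$ is uniform on $\{\|B\|<1\}$ and $\phi,\phi'$ are independent and uniform. Since $N=4m-5+k$, as measures in $(B,\phi,\phi')$,
\begin{equation}\label{eq:compare}
 K^N\,d\mu\,d\mu\le Cm^4(\Delta K)^N\Delta^{-11-k}\,d\lambda .
\end{equation}

We claim that
\begin{equation}\label{eq:eleven}
 \lambda\{\delta\le t\}\le Cmt^{11}\qquad(0<t\le1).
\end{equation}
Write $B=V(B^*B)^{1/2}$. Under $\lambda$, the unitary $V$ is Haar distributed and independent of $B^*B$. The latter is uniform on the four-dimensional set of Hermitian matrices between $0$ and $I$, because the complex Wishart Jacobian is constant for square matrices.

Suppose that $\delta\le t$. Averaging $s^2$ over $\theta'$ gives $\tr(I-\Gamma^*\Gamma)\le4t^2$. Hence $I-B^*B\preceq4t^2I$, an event of probability $O(t^8)$, and also $\|\Gamma-V\|\le4t^2$. With $J=\operatorname{diag}(1,-1)$ we have $2\psi=w^*(J-\phi I)w$. Moreover,
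\[
 V^*JV=\begin{pmatrix}v&\bar b\\ b&-v\end{pmatrix},
\]
where $(v,b)$ is uniform on the unit sphere of $\R\times\C$. Replacing $\Gamma$ by $V$ in $\psi$, we find
\[
 |v\phi'-\phi-2\alpha'\beta'\re(\bar be^{i\theta'})|\le Ct\qquad\text{for all }\theta'.
\]
Thus $|b|\le Ct$, which has probability $O(t^2)$, and $|\phi-v\phi'|\le Ct$, which has conditional probability $O(mt)$. This proves \eqref{eq:eleven}. As $\delta\ge\eps$, it follows that $\int\delta^{-11}d\lambda\le Cm\log(1/\eps)$.

On $\{\Delta\le1/m\}$, apply \eqref{eq:ker-off} to $88$ of the factors $\Delta K$ and \eqref{eq:ker-sharp} to the others. This gives
\[
 (\Delta K)^N\Delta^{-11-k}\le C(2/\pi)^N\Delta^{-k}\delta^{-11}\le Ce^{-hm}\eps^{-k}\delta^{-11},
\]
and \eqref{eq:diag} follows from \eqref{eq:compare}.

On $\{\Delta>1/m\}$ we have $\log(1/\Delta)\le4\|\Gamma\|^2\log m$. This is immediate if $\|\Gamma\|\ge1/2$, and otherwise it follows from $\Delta^2\ge1-\|\Gamma\|^2$. For $c_0$ small, \eqref{eq:ker-global} therefore gives $(\Delta K)^N\Delta^{-11-k}\le Ce^{-cm\|B\|^2}$. Finally, the density of $B$ shows that $\{\|B\|>\eta\}$ has $\mu\otimes\mu$-measure at most $Cm^4(1-\eta^2)^{m-4}$. These two bounds prove \eqref{eq:pairs}.
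\end{proof}

\section{Sequential filtering and the upper estimate}\label{sec:sequential}

\subsection{Proof map}

After $j$ rows, the normalized weights form a probability measure $\nu$ on the candidates. The next row multiplies the total weight by $\int\ell_X(a_{j+1})\,d\nu(X)$, which has conditional mean one. Suppose that pairs with overlap above $\eta$ are rare under $\nu$. We show that this factor then has variance $O(\eta^2)$ and a polynomial lower tail.

The losses accumulated over the earlier rows make the correlated pairs relatively heavier. We compensate by letting $\eta$ grow slowly, by a bounded factor over the whole process.

\subsection{One filtering stage}

Let $0<\eta\le10^{-3}$ and $0<\omega\le\eta^4$. In this subsection $\nu$ is a fixed probability measure on candidates such that
\begin{equation}\label{eq:sparse}
 \iint_{\{\|B\|>\eta\}}(1+K)\,d\nu\,d\nu\le\omega .
\end{equation}
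For a standard Gaussian row $a$, put $f:=\int\ell_X(a)\,d\nu(X)$. The constants below do not depend on $\eps$.

We use standard facts about the Hermite decomposition \cite{Janson}. Let $\ell_X^{(d)}$ be the component of $\ell_X$ of degree $d$, and put $K_d(X,X'):=\Ee\,\ell_X^{(d)}\ell_{X'}^{(d)}$. Then $K_0=1$, the odd terms vanish, and
\begin{equation}\label{eq:Mehler}
 \sum_dt^dK_d=\cK(t\Gamma)\ge0\quad(0\le t\le1),\qquad
 |K_d|\le\|B\|^d\|\ell_X^{(d)}\|_{L^2}\|\ell_{X'}^{(d)}\|_{L^2}.
\end{equation}
Taking $X=X'$ and using \eqref{eq:ker-sharp}, we get
\begin{equation}\label{eq:self}
 \sum_dt^d\|\ell_X^{(d)}\|_{L^2}^2\le C(1-t)^{-1/2}.
\end{equation}
The choice $t=1/2$ shows that
\begin{equation}\label{eq:Kd}
 |K_d|\le C(2\|B\|)^d .
\end{equation}

\begin{lemma}[Lower tail for one row]\label{lem:tail}
Under \eqref{eq:sparse}, we have $\Pp\{f\le y\}\le Cy^{4/5}$ for every $y\ge\omega^{1/8}$.
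\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:tail-goal}
 \Pp\{f\le\tfrac12e^{-T/8}\}\le Ce^{-T/10}\qquad\text{for }0<T\le\log(1/\omega).
\end{equation}
In this proof we identify complex vectors with real ones by $z\mapsto\sqrt2(\re z,\im z)$. Standard complex Gaussians become standard real Gaussians, and $U$ becomes an isometry $\R^4\to\R^{2m}$.

Write $a=a(1)$, where $a(t)$ is a standard Brownian motion. For $t<1$ put $s=1-t$. With $\gamma$ the standard Gaussian law on $\R^4$, consider the random measure
\[
 \rho_t(dX,dg):=\ell_X\bigl(a(t)+\sqrt s\,Ug\bigr)\,\gamma(dg)\,\nu(dX)
\]
and the three integrals
\[
 f_t:=\int d\rho_t,\qquad\Xi_t:=\int\|g\|^2d\rho_t,\qquad G_t:=\int e^{\|g\|^2/4}d\rho_t .
\]
Then $f_t=\Ee[f\mid a(t)]$ is a positive continuous martingale with $f_0=1$, and $G_t\ge f_t$. Set
\[
 t_0:=1-e^{-T},\qquad\tau:=t_0\wedge\inf\{t:f_t\le e^{-T/8}\},\qquad S_t:=\int_0^t\frac{\Xi_r}{(1-r)f_r}\,dr .
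\]

We first bound $S_\tau$. The number $G_0$ is an average of $\Ee e^{\|Y\|^2/4}$, where $Y$ is the vector \eqref{eq:planted}. If $\zeta$ were Gaussian, then given $\theta$ the vector $Y$ would be centered Gaussian with covariance at most $I$. H\"older's inequality with exponents $3$ and $3/2$ removes the weight $2|\zeta|/\sqrt\pi$ and gives $G_0\le C$.

Next write
\[
 G_t=\iint p_s\bigl(y-U^Ta(t)\bigr)\ell_\phi(y)\,dy\,d\nu,\qquad p_s(y):=(2\pi s)^{-2}e^{-\|y\|^2/(4s)}.
\]
Direct differentiation gives $(-\partial_s+\frac12\nabla_y^2)p_s=s^{-1}(1-\|y\|^2/(8s))p_s$, where $\nabla_y^2$ is the Laplacian. By It\^o's formula, the drift of $G_t$ is
\[
 \frac1s\int\Bigl(1-\frac{\|g\|^2}8\Bigr)e^{\|g\|^2/4}d\rho_t\le\frac{G_t}s\Bigl(1-\frac{\Xi_t}{8f_t}\Bigr).
\]
The inequality holds because two increasing functions of $\|g\|$ are positively correlated under $\rho_t/f_t$. Hence $(1-t)G_te^{S_t/8}$ is a nonnegative local supermartingale. Since $(1-\tau)G_\tau\ge e^{-9T/8}$, we get $\Ee e^{S_\tau/8}\le Ce^{9T/8}$, and so
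\begin{equation}\label{eq:S}
 \Pp\{S_\tau>17T\}\le Ce^{-T}.
\end{equation}

We now bound the quadratic variation of $\log f_t$. We have
\[
 df_t=\Bigl\langle\int Uv_X\,d\nu,\ da(t)\Bigr\rangle,\qquad
 v_X:=s^{-1/2}\int g\,\ell_X\bigl(a(t)+\sqrt s\,Ug\bigr)\gamma(dg).
\]
Expand the square and separate the pairs with $\|B\|>\eta$. By Cauchy--Schwarz,
\[
 \Bigl\|\int Uv_X\,d\nu\Bigr\|^2\le\eta\,\frac{f_t\Xi_t}{s}+\iint_{\{\|B\|>\eta\}}\|v_X\|\|v_{X'}\|\,d\nu\,d\nu .
\]
For each $X$, the It\^o isometry and \eqref{eq:self} give $\Ee\int_0^{t_0}\|v_X\|^2dt\le Ce^{T/2}$. Thus $V_t:=\int_0^tf_r^{-2}\,d\langle f\rangle_r$ satisfies
\[
 V_\tau\le\eta S_\tau+\mathcal R,\qquad\mathcal R\ge0,\qquad\Ee\mathcal R\le C\omega e^{3T/4}\le Ce^{-T/4}.
\]
By \eqref{eq:S}, we have $V_\tau\le17\eta T+1$ outside an event of probability $Ce^{-T/4}$. The process $f_t^{-1}e^{-V_t}$ is a nonnegative local martingale starting at one. Markov's inequality therefore yields
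\begin{equation}\label{eq:ft}
 \Pp\{f_{t_0}\le e^{-T/8}\}\le\Pp\{f_\tau\le e^{-T/8}\}\le e^{-T/8+17\eta T+1}+Ce^{-T/4}\le Ce^{-T/10}.
\end{equation}

It remains to pass from $t_0$ to $1$. By \eqref{eq:Mehler},
\[
 \Ee(f-f_{t_0})^2=\iint\sum_d(1-t_0^d)K_d\,d\nu\,d\nu .
\]
The integrand is always at most $K$. When $\|B\|\le\eta$ it is at most $Ce^{-T}$, by \eqref{eq:Kd} and $1-t_0^d\le de^{-T}$. Hence $\Ee(f-f_{t_0})^2\le Ce^{-T}+\omega\le Ce^{-T}$. By Chebyshev's inequality, $|f-f_{t_0}|\ge\frac12e^{-T/8}$ has probability at most $Ce^{-3T/4}$. Together with \eqref{eq:ft}, this proves \eqref{eq:tail-goal}.
\end{proof}

\begin{lemma}[One stage]\label{lem:stage}
Under \eqref{eq:sparse},
\[
 \Pp\{f<\omega^{1/8}\}\le C\omega^{1/10},\qquad
 \Ee\bigl[f^{-1/4}\1\{f\ge\omega^{1/8}\}\bigr]\le1+C\eta^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tail} gives the first bound, and also $\Ee[f^{-1/2}\1\{f\ge\omega^{1/8}\}]\le C$.

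Let $f^{(2)}$ be the component of $f$ of degree two. By \eqref{eq:sparse}, \eqref{eq:Kd} and $\omega\le\eta^4$,
\[
 \Ee(f^{(2)})^2\le C\eta^2,\qquad\Ee(f-1-f^{(2)})^2\le C\eta^4 .
\]
Hypercontractivity gives $\|f^{(2)}\|_{L^4}\le3\|f^{(2)}\|_{L^2}$. It follows that $\Pp\{f<1/2\}\le C\eta^4$. By Cauchy--Schwarz, the range $\omega^{1/8}\le f<1/2$ contributes at most $C\eta^2$ to the expectation.

For the remaining range, Taylor's theorem gives
\[
 y^{-1/4}\1\{y\ge1/2\}\le1-\tfrac14(y-1)+(y-1)^2\qquad(y>0).
\]
Since $\Ee f=1$ and $\operatorname{Var}f\le C\eta^2$, that range contributes at most $1+C\eta^2$.
\end{proof}

\subsection{Iteration estimates}

Call a candidate \emph{accurate} if $\bigl\|\alpha|AU_1|-\beta|AU_2|\bigr\|\le m\eps$.

\begin{proposition}[Survival of the candidates]\label{prop:survival}
There are absolute constants $C_2>0$ and $0<c_2\le1/2$ with the following property. Suppose that
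\[
 0\le k\le c_0m/\log m,\qquad C_2\log m\le u\le c_2m,\qquad D_\eps\le e^{-u}.
\]
Then, with probability at least $1-Ce^{-cu}$,
\[
 \int_{\{X\text{ accurate}\}}\mathsf w_N\,d\mu\ge\tfrac12e^{-u/4}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be a large absolute constant. For $0\le j\le N$ put
\[
 u_j:=ue^{-\Lambda(N-j)/m},\qquad\eta_j^2:=\frac{u_j}{c_1m},\qquad\omega_j:=e^{-u_j/4}.
\]
Then $e^{-5\Lambda}u\le u_j\le u$. We take $c_2$ small enough that $\eta_j\le10^{-3}$. Once $\Lambda$ is fixed, we take $C_2$ large enough that $\omega_j\le\eta_j^4$ and that the polynomial factors below are absorbed.

For $j<N$ define the weight of the correlated pairs,
\[
 Q_j:=\iint_{\{\|B\|>\eta_j\}}(1+K)\,\mathsf w_j(X)\mathsf w_j(X')\,d\mu\,d\mu .
\]
The rows are independent, and $K^j+K^{j+1}\le2(1+K^N)$. So \eqref{eq:pairs} gives $\Ee Q_j\le m^Ce^{-u_j}$, and
\begin{equation}\label{eq:Q}
 \Pp\{Q_j>e^{-3u_j/4}\}\le e^{-u_j/8}.
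\end{equation}

Say that stage $j$ \emph{succeeds} if
\begin{equation}\label{eq:success}
 Z_j\ge e^{-u_j/4},\qquad Q_j\le e^{-3u_j/4},\qquad Z_{j+1}/Z_j\ge\omega_j^{1/8}.
\end{equation}
Let $\cG_j$ be the event that stages $0,\dots,j-1$ succeed. This event and the first two conditions in \eqref{eq:success} depend only on $a_1,\dots,a_j$. When those two conditions hold, the measure $\nu=Z_j^{-1}\mathsf w_j\,\mu$ satisfies \eqref{eq:sparse} with $\eta_j$ and $\omega_j$. Lemma~\ref{lem:stage} then applies, conditionally on $a_1,\dots,a_j$, to $f=Z_{j+1}/Z_j$.

Starting from $Z_0=1$, induction gives
\[
 \Ee\bigl[Z_j^{-1/4}\1_{\cG_j}\bigr]\le\prod_{i<j}(1+C\eta_i^2)\le\exp\Bigl(\frac{Cu_j}{c_1\Lambda}\Bigr)\le e^{u_j/32}.
\]
Here we used $\sum_{i<j}u_i\le mu_j/\Lambda$, and the last inequality fixes $\Lambda$. By Markov's inequality,
\begin{equation}\label{eq:Z}
 \Pp\bigl(\cG_j\cap\{Z_j<e^{-u_j/4}\}\bigr)\le e^{-u_j/32}\qquad(0\le j\le N).
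\end{equation}
Given the first two conditions in \eqref{eq:success}, the third fails with probability at most $Ce^{-u_j/40}$. Sum this bound, \eqref{eq:Q} and \eqref{eq:Z} over the first unsuccessful stage, and use \eqref{eq:Z} once more for $j=N$. We obtain
\[
 \Pp\{Z_N<e^{-u/4}\}\le CNe^{-u_0/40}\le Ce^{-cu}.
\]

Finally, fix $X$ and reweight the law of $A$ by $\mathsf w_N(X)$. The vectors $U^*a_i$ become independent copies of \eqref{eq:planted}. The function $\alpha|g_1|-\beta|g_2|$ is $1$-Lipschitz and vanishes on the cone. The squared residual of $X$ is therefore at most $\eps^2$ times a sum of $2N$ independent standard exponentials. This sum exceeds $m^2$ with probability at most $4^Ne^{-m^2/2}\le e^{-m^2/3}$. By Fubini's theorem and Markov's inequality, the inaccurate candidates have total weight at most $e^{-m^2/6}$, except with probability $e^{-m^2/6}$. Subtracting this from $Z_N$ proves the proposition.
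\end{proof}

\subsection{Completion of the upper estimate}

\begin{proposition}[Upper estimate]\label{prop:upper}
For $1\le k\le m$ and $0\le u\le m$,
\[
 \Pp\{k\log L_A>-hm+Ck\log m+u\}\le Ce^{-cu}.
\]
\end{proposition}

\begin{proof}
If $k>c_0m/\log m$, then $hm\le Ck\log m$, and it is enough to note that $L_A\le4\sqrt m$ on $\Omega_0$. Suppose that $k\le c_0m/\log m$. The number
\begin{equation}\label{eq:u-range}
 u':=\max\{C_2\log m,\min(u,c_2m)\}
\end{equation}
satisfies $c_2u\le u'\le u+C_2\log m$. After adjusting the constants, we may therefore assume $C_2\log m\le u\le c_2m$.

Define $\eps$ by $\eps^k=m^{C_3}e^{u-hm}$. Then $e^{-2m}\le\eps\le1/2$. If $C_3$ is large enough, \eqref{eq:diag} gives $D_\eps\le e^{-u}$. By Proposition~\ref{prop:survival}, an accurate candidate exists with probability at least $1-Ce^{-cu}$. Its two signals are at distance one, so $L_A\le m\eps$. That is,
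\[
 k\log L_A\le-hm+(k+C_3)\log m+u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper deviation is Proposition~\ref{prop:upper}. For the lower deviation, apply \eqref{eq:lower} with $k\log t=-hm-Ck\log m-u$. The resulting probability is at most $e^{-u}+\Pp(\Omega_0^c)\le Ce^{-cu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Theorem~\ref{thm:general} with $k=r+1$ and $u=\log m$.
\end{proof}

\section{Ambiguities and condition numbers}

When $k=0$, the bound \eqref{eq:diag} depends on the thickness only through $\log(1/\eps)$. We can therefore take $\eps$ so small that every accurate candidate lies next to an exact ambiguity. Since the pairs near the diagonal have little weight, many different ambiguities must occur.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper deviation follows from Proposition~\ref{prop:lower}, Markov's inequality and the bound on $\Pp(\Omega_0^c)$. For the lower deviation we may assume $C_2\log m\le u\le c_2m$, as in \eqref{eq:u-range}. Take $\eps=e^{-m^5}$. By \eqref{eq:diag},
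\begin{equation}\label{eq:D0}
 D_\eps\le m^Ce^{-hm}\le e^{-u},
\end{equation}
so Proposition~\ref{prop:survival} applies.

Choose an $m^{-2}$-net $\mathcal P$ of the rank-two orthogonal projections in the Hilbert--Schmidt norm, with $|\mathcal P|\le(Cm^2)^{4m}$. For $P\in\mathcal P$, let $\mathcal W_P$ be the set of matrices $A$ for which there exist $U\in\C^{m\times2}$ and $\sigma>0$ with
\[
 U^*U=I,\qquad\|UU^*-P\|_\HS^2\le m^{-4},\qquad|a_i^*U_1|^2=\sigma|a_i^*U_2|^2\quad(1\le i\le N).
\]
Every matrix in $\mathcal W_P$ has an ambiguity, spanned by $U_1U_1^*-\sigma U_2U_2^*$, whose range projection is within $m^{-2}$ of $P$. Apply Lemma~\ref{lem:near-miss} and a union bound over $\mathcal P$. With probability at least $1-e^{-m}$, the matrix $A$ belongs to every $\mathcal W_P$ that contains a matrix within Hilbert--Schmidt distance $2m\eps$ of $A$. We work on this event.

Let $X=(U,\phi)$ be accurate, and choose $P\in\mathcal P$ within $m^{-2}$ of $UU^*$. Adjust the modulus of the $U_1$-coordinate of each $a_i$ so that the residual of $X$ vanishes. This moves $A$ by at most $m\eps/\alpha\le2m\eps$ and produces a matrix in $\mathcal W_P$. Hence $A\in\mathcal W_P$. So $UU^*$ is within $2m^{-2}$ of the range projection of some ambiguity of $A$.

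We may assume that $\cN(A)$ is finite. Order the ambiguities, and assign each accurate candidate to the first one with this property. Two candidates with the same assignment satisfy
\[
 \tr(I-B^*B)=\tfrac12\|UU^*-U'U'^*\|_\HS^2\le8m^{-4},
\]
and therefore $\Delta\le1/m$. On the event of Proposition~\ref{prop:survival}, Cauchy--Schwarz gives
\[
 \tfrac14e^{-u/2}\le\Bigl(\int_{\{X\text{ accurate}\}}\mathsf w_N\,d\mu\Bigr)^2
 \le\cN(A)\iint_{\{\Delta\le1/m\}}\mathsf w_N(X)\mathsf w_N(X')\,d\mu\,d\mu .
\]
The last integral has mean $D_\eps$. By \eqref{eq:D0}, it is at most $m^Ce^{-hm+u/2}$ except with probability $e^{-u/2}$. Thus $\cN(A)\ge m^{-C}e^{hm-u}$ with probability at least $1-Ce^{-cu}$, which completes the proof of \eqref{eq:count}.

An injective matrix has $\cN(A)=0$. Taking $u=m$ in \eqref{eq:count} gives $p_m\le Ce^{-cm}$.
\end{proof}

\begin{corollary}[Almost-sure laws and polynomial conditioning]\label{cor:as}
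Let $1\le k_m\le m$, and let $A_m$ be $(4m-5+k_m)\times m$ standard complex Gaussian matrices on one probability space, with arbitrary dependence between different $m$. Almost surely, for all large $m$,
\[
 \Bigl|\log L_{A_m}+\frac{hm}{k_m}\Bigr|\le C\log m,\qquad
 \Bigl|\log\kappa(A_m)-\frac{hm}{k_m}\Bigr|\le C\log m .
\]
In particular, the following statements hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $k_m\log m=o(m)$, then $\frac{k_m}m\log\kappa(A_m)\to4\log(\pi/2)$.
\item The sequence $\kappa(A_m)$ is eventually bounded by a power of $m$ if and only if
\[
 \liminf_{m\to\infty}\frac{k_m\log m}{m}>0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:general} take $u=(2/c)\log m$. The failure probabilities are then summable, and so are the probabilities of $\Omega_0^c$. On $\Omega_0$ we have $\log\|A_m\|=\frac12\log m+O(1)$. The Borel--Cantelli lemma gives the two estimates, and (i) and (ii) follow from the second.
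\end{proof}

\end{document}
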